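# A short proof of EDP-convergence for nonlinear fast–slow reaction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Peletier and Stephan proved that the cosh-type gradient structures of a fast–slow mass-action system with detailed balance EDP-converge with tilting. They assumed uniqueness of the fast equilibria and a positivity and monotonicity condition on the slow manifold. We give a short, self-contained proof that needs only the first assumption. Compactness and the lower bound come from a single duality inequality, and the recovery curves are given by one formula. An example shows that the resulting theorem is strictly more general.

## 1. Setting and result

### 1.1 The functionals

We use the setting of [MPS]. Let $\mathbf C=[0,\infty)^d$, $\mathbf C_+=(0,\infty)^d$ and $\mathbf 1=(1,\dots,1)$. Products, quotients, exponentials, logarithms and inequalities of vectors are componentwise. For a vector $\alpha\ge0$ we write $c^\alpha=\prod_i c_i^{\alpha_i}$, with $0^0=1$.

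There are finitely many reactions $r$, each either slow or fast. Reaction $r$ has stoichiometric vectors $\alpha^r,\beta^r\in\mathbb N_0^d$ and a coefficient $\kappa_r>0$. Fix $c_*\in\mathbf C_+$ and put
$$
\gamma^r=\alpha^r-\beta^r,\qquad a_r(c)=\kappa_r\,c^{(\alpha^r+\beta^r)/2},\qquad \phi(s)=4\cosh(s/2)-4 .
$$
The energy
$$
E(c)=\sum_i\big(c_i\log(c_i/c_{*,i})-c_i+c_{*,i}\big)
$$
is continuous and strictly convex on $\mathbf C$ and has compact sublevel sets. On $\mathbf C_+$ its gradient is $\nabla E(c)=\log(c/c_*)$. Define
$$
R^*_{\rm sl}(c,\xi)=\sum_{r\text{ slow}}a_r(c)\,\phi(\gamma^r\cdot\xi),\qquad
S_{\rm sl}(c)=\sum_{r\text{ slow}}2a_r(c_*)\Big((c/c_*)^{\alpha^r/2}-(c/c_*)^{\beta^r/2}\Big)^2,
$$
and define $R^*_{\rm fa}$ and $S_{\rm fa}$ by the same sums over the fast reactions. For $0<\varepsilon\le1$ set
$$
R^*_\varepsilon=R^*_{\rm sl}+\tfrac1\varepsilon R^*_{\rm fa},\qquad
S_\varepsilon=S_{\rm sl}+\tfrac1\varepsilon S_{\rm fa},\qquad
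R_\varepsilon(c,v)=\sup_{\xi\in\mathbb R^d}\{\xi\cdot v-R^*_\varepsilon(c,\xi)\}.
$$
The gradient flow $\dot c=\partial_\xi R_\varepsilon^*(c,-\nabla E(c))$ is the fast–slow mass-action equation. Its dissipation functional on $L^1([0,T];\mathbf C)$ is
$$
\mathfrak D_\varepsilon(c)=\int_0^T\big\{R_\varepsilon(c,\dot c)+S_\varepsilon(c)\big\}\,dt
$$
if $c\in W^{1,1}$, and $\mathfrak D_\varepsilon(c)=\infty$ otherwise.

To describe the limit, let
$$
W=\{\xi\in\mathbb R^d:\gamma^r\cdot\xi=0\text{ for all fast }r\},
$$
and let $Q$ be the orthogonal projection onto $W$. (The matrix $Q_{\rm fa}$ of [MPS] is $Q$ followed by a choice of coordinates on $W$.) The closed set of fast equilibria and its positive part are
$$
\mathcal M=\{c\in\mathbf C:S_{\rm fa}(c)=0\},\qquad
\mathcal M_+=\mathcal M\cap\mathbf C_+=\{c_*e^{\mu}:\mu\in W\}.
$$
Let $\chi_A$ be $0$ on $A$ and $\infty$ elsewhere. Put $R^*_{\rm eff}(c,\xi)=R^*_{\rm sl}(c,\xi)+\chi_W(\xi)$ and $S_0=S_{\rm sl}+\chi_{\mathcal M}$. The Legendre transform of $R^*_{\rm eff}$ is
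$$
R_{\rm eff}(c,v)=\sup_{\xi\in W}\{\xi\cdot v-R^*_{\rm sl}(c,\xi)\}. \tag{1}
$$
It is nonnegative, vanishes at $v=0$, and depends on $v$ only through $Qv$. Define
$$
\mathfrak D_0(c)=\int_0^T\big\{R_{\rm eff}(c,\dot q)+S_0(c)\big\}\,dt
$$
if $c$ has a continuous representative and $q=Qc\in W^{1,1}$. Otherwise set $\mathfrak D_0(c)=\infty$. Both $R_\varepsilon$ and $R_{\rm eff}$ are suprema of continuous functions, so all integrands are measurable.

On $\mathbf C_+$ we have
$$
S_\varepsilon(c)=R_\varepsilon^*(c,-\nabla E(c)),\qquad S_0(c)=R^*_{\rm eff}(c,-\nabla E(c)). \tag{2}
$$
On the boundary of $\mathbf C$, where $\nabla E$ does not exist, the right-hand sides are understood to mean $S_\varepsilon$ and $S_0$, as in [MPS].

### 1.2 Previous results

The limit equation was derived by Bothe [Bo], and by gradient-flow methods by Disser, Liero and Zinsl [DLZ]. Mielke and Stephan [MS] proved EDP-convergence with tilting for linear systems.

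For nonlinear systems the best result known to me is that of Mielke, Peletier and Stephan [MPS, Theorems 3.4 and 3.5]. It has two hypotheses.

* **(UFEC)** For each $q\in Q\mathbf C$, the fast reaction-rate equation has exactly one equilibrium $\Psi(q)$ in $\{c\in\mathbf C:Qc=q\}$.
* **(PM)** There is $\bar q\in Q\mathbf C$ such that $\Psi(q+\tau\bar q)\in\mathbf C_+$ and $\Psi(q+\tau\bar q)\ge\Psi(q)$ for all $q\in Q\mathbf C$ and $\tau\in(0,1]$.

The conclusion is that $\mathfrak D_\varepsilon$ Mosco-converges to $\mathfrak D_0$ in $L^1$, conditioned to bounded energies, and that $(\mathbf C,E,R_\varepsilon)$ EDP-converges with tilting to $(\mathbf C,E,R_{\rm eff})$.

Gao and Stephan [GS] proved a related Γ-convergence theorem for large-deviation actions, assuming detailed balance only for the fast reactions. They also assume (UFEC) and (PM), and they take the properties of $\Psi$ from [MPS]. Both papers state the expectation that (PM) can be removed.

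### 1.3 The theorem

Our only hypothesis is:

> **(U)** $Q$ is injective on $\mathcal M$.

At a point of $\mathcal M$ every fast reaction is balanced, so (UFEC) implies (U).

**Theorem.** *Assume (U).*

**(a)** *Let $\varepsilon_k\to0$, and let $c_k\rightharpoonup c$ weakly in $L^1([0,T];\mathbf C)$ with $\sup_k\operatorname{ess\,sup}_tE(c_k(t))<\infty$. Then*
$$\liminf_{k\to\infty}\mathfrak D_{\varepsilon_k}(c_k)\ge\mathfrak D_0(c).$$

**(b)** *For every $c\in L^1([0,T];\mathbf C)$ there are curves $c^\varepsilon\to c$, strongly in $L^1$, with*
$$\limsup_{\varepsilon\to0}\mathfrak D_\varepsilon(c^\varepsilon)\le\mathfrak D_0(c).$$
*Their energies are uniformly bounded if the energy of $c$ is bounded. If $\mathfrak D_0(c)<\infty$, they can be taken to be Lipschitz curves in $\mathcal M_+$ that converge uniformly.*

**(c)** *For every $\eta\in\mathbb R^d$, statements (a) and (b) hold for the tilted energy $E(c)-\eta\cdot c$ and its slope terms (2), with the same potentials $R_\varepsilon$ and $R_{\rm eff}$.*

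Parts (a) and (b) are the Mosco convergence of [MPS, Theorem 3.4]. The condition on $c$ for the energy bound in (b) is clearly necessary, and it is also imposed in [MPS, Theorem 5.5]. The energy is continuous and independent of $\varepsilon$, and $\mathfrak D_0$ has the dual-sum form by (2). Hence (c) is the EDP-convergence with tilting of [MPS, Theorem 3.5].

### 1.4 What is new

The theorem no longer assumes (PM), and each part of the proof is simpler.

| Part | In [MPS] | Here |
|---|---|---|
| Slow manifold | $\Psi$ is constructed and shown continuous up to the boundary, including degenerate fibres | Only the classical interior map is constructed |
| Compactness and lower bound | $L\log L$ bounds on the primal potential, then Ioffe's theorem | One inequality, (6) |
| Recovery | Three limits: a monotone shift; piecewise affine and piecewise constant interpolation, with Jensen's inequality and an estimate from [MS]; then $\varepsilon\to0$ | One formula, (7), then $\varepsilon\to0$ |
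| Tilting | Uses continuity of $\Psi$ up to the boundary; (PM) is also required for every tilt | (U) says that $\mathcal M_+$ is dense in $\mathcal M$ |

The main idea concerns the recovery sequence. Pushing a curve off the boundary of $\mathbf C$ while staying in $\mathcal M$ may lower some concentrations, and this can raise the cost. Hypothesis (PM) rules this out. We show instead that it is harmless. A concentration drops at worst to a fixed power of itself (Lemma 2). Since $\phi$ grows exponentially, this raises the cost by at most a fixed factor and an additive constant (Lemma 3). That is enough to pass to the limit under the integral.

Several ideas come from [MPS]: controlling $Qc$ by the rate term and the remaining directions by the slope term, lifting shifted curves by $\Psi$, using constant recovery sequences for positive Lipschitz curves, and viewing a tilt as a change of $c_*$. No result of [MPS] is used. Proving lower semicontinuity by duality and truncating a derivative are standard devices.

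Besides elementary analysis, we use three textbook facts.

* **Dunford–Pettis** [Br, Theorem 4.30]. A bounded, uniformly integrable sequence in $L^1(0,T)$ has a weakly convergent subsequence.
* **Fenchel–Moreau** [R, Theorem 12.2]. A proper, convex, lower semicontinuous function on $\mathbb R^d$ equals its biconjugate.
* **Minkowski–Weyl** [R, §19]. A nonempty polyhedron is the sum of a polytope and its recession cone, and that cone is finitely generated.

We also use the following consequence of (U), which holds for any continuous injection of a compact set into $\mathbb R^d$:
$$
\text{for compact }B\subset\mathbf C,\text{ the map }Q|_{\mathcal M\cap B}\text{ has a uniformly continuous inverse.} \tag{3}
$$

## 2. Three lemmas

This section does not use (U). The first lemma is classical (Birch [Bi], Horn and Jackson [HJ]). Under (UFEC), its map $\Psi$ is a restriction of the one in §1.2.

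**Lemma 1.** *There are a relatively open set $V\subset W$ containing $Q\mathbf C_+$ and a smooth map $\Psi:V\to\mathcal M_+$ with $Q\Psi(p)=p$. Moreover,*
$$
E(u)\le E(x)\qquad\text{whenever }u\in\mathcal M_+,\ x\in\mathbf C,\ Qu=Qx. \tag{4}
$$

*Proof.* Define $G:W\to W$ by $G(\mu)=Q(c_*e^\mu)$. For $0\ne w\in W$ we have $w\cdot DG(\mu)w=\sum_ic_{*,i}e^{\mu_i}w_i^2>0$. So $G$ is strictly monotone, hence injective. By the inverse function theorem it is a diffeomorphism onto a relatively open set $V$. Put $\Psi(p)=c_*\exp(G^{-1}(p))$.

For $x\in\mathbf C_+$, the function $\sum_i(c_{*,i}e^{\mu_i}-x_i\mu_i)$ tends to $\infty$ as $|\mu|\to\infty$. Its minimizer over $W$ satisfies $G(\mu)=Qx$. Thus $Qx\in V$.

In (4), we have $\nabla E(u)\in W$ and $x-u\perp W$. Convexity gives $E(x)\ge E(u)+\nabla E(u)\cdot(x-u)=E(u)$. ∎

**Lemma 2.** *For every $L>0$ there are $\theta>0$ and $N\ge2$ with the following property. If $u\in\mathcal M_+$ and $x$ both lie in $[0,L]^d$ and $Qu=Qx$, then $u_i\ge\theta x_i^N$ for all $i$.*

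*Proof.* The vector $z=\log(L\mathbf 1/u)$ lies in the polyhedron $\big(\log(L\mathbf 1/c_*)+W\big)\cap\mathbf C$, whose recession cone is $W\cap\mathbf C$. By Minkowski–Weyl,
$$
z=b+\sum_{l}s_lw^l,\qquad 0\le b\le b_0\mathbf 1,\quad s_l\ge0,
$$
where the number $b_0$ and the finitely many vectors $w^l\in W\cap\mathbf C$ do not depend on $u$. Scale the $w^l$ so that their nonzero entries are at least $1$, and put $N=2+\sum_{l,j}w^l_j$.

If $w_j^l\ne0$, then $z_j\ge s_l$, that is, $u_j\le Le^{-s_l}$. Since $Qx=Qu$, it follows that whenever $w^l_i\neq0$,
$$
x_i\le w^l\cdot x=w^l\cdot u\le NLe^{-s_l}.
$$
As $x_i/(NL)\le1$ and $\sum_l w_i^l\le N$, we conclude that
$$
u_i=Le^{-b_i}\prod_l\big(e^{-s_l}\big)^{w^l_i}\ \ge\ Le^{-b_0}\Big(\frac{x_i}{NL}\Big)^N. \qquad ∎
$$

Logarithmic bounds of a similar kind, for the dual variables of maximum-entropy problems, appear in Straszak and Vishnoi [SV].

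**Lemma 3.** *Let $y,u\in\mathbf C$ and $v\in\mathbb R^d$.*

**(i)** *If $\lambda\ge1$ and $a_r(y)\le\lambda a_r(u)$ for all slow $r$, then $R_{\rm eff}(u,v)\le\lambda R_{\rm eff}(y,v)$.*

**(ii)** *Given $L,\theta>0$ and $N>1$, there is a constant $K$, independent of $y,u,v$, such that the following holds. If $\theta y_i^N\le u_i\le L$ for all $i$, then $R_{\rm eff}(u,v)\le NR_{\rm eff}(y,v)+K$.*

*Proof.* Replacing $\xi$ by $\lambda\xi$ in (1) shows that
$$
\lambda R^*_{\rm sl}(y,\xi)\le R^*_{\rm sl}(u,\lambda\xi)+K\ \text{ for all }\xi
\quad\Longrightarrow\quad R_{\rm eff}(u,v)\le\lambda R_{\rm eff}(y,v)+K. \tag{5}
$$

(i) The power series of $\phi$ gives $\phi(\lambda s)\ge\lambda^2\phi(s)$. Hence $\lambda a_r(y)\phi(s)\le a_r(u)\phi(\lambda s)$. Take $s=\gamma^r\cdot\xi$, sum over the slow reactions, and apply (5) with $K=0$.

(ii) Since $a_r$ is a monomial, $a_r(u)\ge\theta_ra_r(y)^N$ for a constant $\theta_r>0$. Also $2e^{|s|/2}-4\le\phi(s)\le2e^{|s|/2}$. With $\rho=a_r(y)e^{|s|/2}$, these give
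$$
Na_r(y)\phi(s)-a_r(u)\phi(Ns)\le 2N\rho-2\theta_r\rho^N+4a_r(L\mathbf 1).
$$
The right-hand side is bounded above on $\rho\ge0$, because $N>1$. Sum over the slow reactions and apply (5) with $\lambda=N$. ∎

## 3. The lower bound: proof of (a)

We may assume that the lower limit is finite. After passing to a subsequence, the numbers $D_k=\mathfrak D_{\varepsilon_k}(c_k)$ converge to it and are bounded by some $D$. The $c_k$ are then absolutely continuous, and they take values in one compact set $B$. Put $q_k=Qc_k$.

For $\xi\in W$ we have $R^*_{\rm fa}(\cdot,\xi)=0$ and $\xi\cdot\dot c_k=\xi\cdot\dot q_k$. So the definition of $R_\varepsilon$ gives, for every bounded measurable $\xi:[0,T]\to W$,
$$
\int_0^T\Big\{\xi\cdot\dot q_k-R^*_{\rm sl}(c_k,\xi)+S_{\rm sl}(c_k)+\frac1{\varepsilon_k}S_{\rm fa}(c_k)\Big\}\,dt\le D_k. \tag{6}
$$

**Compactness.** The choice $\xi=0$ shows that $S_{\rm fa}(c_k)\to0$ in $L^1$. Next take $\xi=m1_A\,\dot q_k/|\dot q_k|$, with $m>0$, $A$ measurable and $0/0=0$. This gives
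$$
\int_A|\dot q_k|\,dt\le\frac{D+K_m|A|}{m},\qquad K_m=\max_{y\in B,\ |\xi|\le m}R^*_{\rm sl}(y,\xi).
$$
Thus $(\dot q_k)$ is bounded in $L^1$ and uniformly integrable.

Pass to a subsequence along which $\dot q_k$ converges weakly in $L^1$, $q_k(0)$ converges, and $S_{\rm fa}(c_k)\to0$ almost everywhere. Then $q_k$ converges pointwise to some $q\in W^{1,1}$, and $\dot q_k\rightharpoonup\dot q$.

For almost every $t$, each cluster point $y$ of $(c_k(t))$ lies in $\mathcal M\cap B$ and satisfies $Qy=q(t)$. So $q(t)$ lies in the compact set $Q(\mathcal M\cap B)$ for almost every $t$, and by continuity for every $t$. By (3), the curve
$$
\tilde c=(Q|_{\mathcal M\cap B})^{-1}\circ q
$$
is continuous. For almost every $t$ the only cluster point of $(c_k(t))$ is $\tilde c(t)$. Hence $c_k\to\tilde c$ almost everywhere and in $L^1$. So $\tilde c$ is a continuous representative of $c$, with values in $\mathcal M$ and $Q\tilde c=q\in W^{1,1}$.

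**Passing to the limit.** Drop the last term of the integrand in (6). Weak convergence of $\dot q_k$ and bounded convergence in the other terms give
$$
\int_0^T\big\{\xi\cdot\dot q-R^*_{\rm sl}(c,\xi)+S_{\rm sl}(c)\big\}\,dt\le\lim_kD_k .
$$
Let $\xi_1=0,\xi_2,\xi_3,\dots$ be dense in $W$. Choose $\xi(t)$ to be the first of $\xi_1,\dots,\xi_m$ that maximizes $\xi\cdot\dot q(t)-R^*_{\rm sl}(c(t),\xi)$. This choice is bounded and measurable. As $m\to\infty$, the maxima are nonnegative and increase to $R_{\rm eff}(c(t),\dot q(t))$. Monotone convergence gives $\mathfrak D_0(c)\le\lim_kD_k$. ∎

## 4. The recovery sequence: proof of (b)

If $\mathfrak D_0(c)=\infty$, take $c^\varepsilon=c$. Otherwise $c$ is continuous and $q=Qc\in W^{1,1}$. Since $\mathcal M$ is closed, $c(t)\in\mathcal M$ for every $t$.

Put $A_n=\{t:|\dot q(t)|>n\}$ and $\delta_n=\frac1n+\int_{A_n}|\dot q|\,dt$, so that $\delta_n\to0$. Define
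$$
u_n(t)=\Psi\big(Qx_n(t)\big),\qquad\text{where}\quad x_n(t)=c(t)-\int_0^t1_{A_n}\dot q\,ds+\delta_n\mathbf 1. \tag{7}
$$
We have $x_n\ge c+\frac1n\mathbf 1$, so $u_n$ is well defined. Also $x_n\to c$ uniformly.

The curve $Qx_n$ is absolutely continuous, has compact range in $V$, and has the bounded derivative $(1-1_{A_n})\dot q$. Since $\Psi$ is smooth, $u_n$ is a Lipschitz curve in $\mathcal M_+$, and
$$
Q\dot u_n=(1-1_{A_n})\dot q. \tag{8}
$$
By (4), $E(u_n)\le E(x_n)$. So $c$ and all the $x_n$ and $u_n$ take values in one cube $[0,L]^d$. Since $Qu_n=Qx_n\to Qc$ uniformly, (3) shows that $u_n\to c$ uniformly.

**Step 1: $\limsup_n\mathfrak D_0(u_n)\le\mathfrak D_0(c)$.** Lemma 2 gives $u_{n,i}\ge\theta x_{n,i}^N\ge\theta c_i^N$. By (8) and Lemma 3(ii),
$$
R_{\rm eff}(u_n,\dot u_n)\le R_{\rm eff}(u_n,\dot q)\le NR_{\rm eff}(c,\dot q)+K\qquad\text{a.e.} \tag{9}
$$
The right-hand side is integrable and independent of $n$.

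Now fix $t$ and $\lambda>1$. For large $n$ and all $r$ we have $a_r(c(t))\le\lambda a_r(u_n(t))$. This is trivial if $a_r(c(t))=0$, and otherwise it follows from $u_n(t)\to c(t)$. Applying Lemma 3(i) and letting $\lambda\downarrow1$, we get
$$
\limsup_nR_{\rm eff}(u_n,\dot q)\le R_{\rm eff}(c,\dot q)\qquad\text{a.e.}
$$
Moreover, $S_0(u_n)=S_{\rm sl}(u_n)\to S_{\rm sl}(c)=S_0(c)$ uniformly. The reverse Fatou lemma, with the majorant (9), proves the claim.

**Step 2: $\mathfrak D_\varepsilon(u_n)\to\mathfrak D_0(u_n)$ as $\varepsilon\to0$, for fixed $n$.** Write $u=u_n$. Since $u$ lies in $\mathcal M$, we have $S_\varepsilon(u)=S_0(u)$. It remains to treat the rate term.

Let $\Gamma$ be the span of all the $\gamma^r$. Both $R^*_\varepsilon$ and $R^*_{\rm eff}$ vanish for $\xi\in\Gamma^\perp$, so $R_\varepsilon$ and $R_{\rm eff}$ are infinite for $v\notin\Gamma$. In particular, (9) shows that $\dot u\in\Gamma$ almost everywhere.

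The weights $a_r(u(t))$ are bounded away from zero, and $\phi(s)\ge s^2/2$. Hence $R_\varepsilon^*(u(t),\xi)\ge \sigma\operatorname{dist}(\xi,\Gamma^\perp)^2$ for some $\sigma>0$ independent of $t$ and $\varepsilon$. Therefore
$$
0\le R_\varepsilon(u(t),v)\le\frac{|v|^2}{4\sigma}\qquad\text{for }v\in\Gamma. \tag{10}
$$

Fix $t$. As $\varepsilon\downarrow0$, the functions $R_\varepsilon(u(t),\cdot)$ decrease to a convex function $F$. It is finite on the subspace $\Gamma$, hence continuous there, and it is infinite elsewhere. So $F$ is lower semicontinuous. Because all $a_r(u(t))$ are positive,
$$
F^*=\sup_\varepsilon R_\varepsilon^*(u(t),\cdot)=R^*_{\rm eff}(u(t),\cdot).
$$
By Fenchel–Moreau, $F=R_{\rm eff}(u(t),\cdot)$. Since $\dot u$ is bounded, (10) and bounded convergence prove the claim.

**Conclusion.** Choose $\varepsilon_n$ strictly decreasing to $0$ such that $\mathfrak D_\varepsilon(u_n)\le\mathfrak D_0(u_n)+\frac1n$ for $\varepsilon\le\varepsilon_n$. Put $c^\varepsilon=u_n$ for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$, and $c^\varepsilon=u_1$ for $\varepsilon>\varepsilon_1$. These are Lipschitz curves in $\mathcal M_+\cap[0,L]^d$ that converge uniformly to $c$. By Step 1 they satisfy the upper bound. ∎

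## 5. Tilting: proof of (c)

**Lemma 4.** *Condition (U) holds if and only if $\mathcal M_+$ is dense in $\mathcal M$.*

*Proof.* Assume (U) and let $y\in\mathcal M$. The points $\Psi(Q(y+\frac1n\mathbf 1))\in\mathcal M_+$ are bounded by (4), and they converge to $y$ by (3).

Conversely, assume density, and let $y,y'\in\mathcal M$ satisfy $Qy=Qy'$. Put $v=(y'-y)/2$, and take $u_n\in\mathcal M_+$ with $u_n\to y$. For large $n$ we have $u_n+v\in\mathbf C$, because $v_i<0$ implies $y_i+v_i\ge y_i/2>0$. By (4), $E(u_n)\le E(u_n+v)$. In the limit,
$$
E(y)\le E\big(\tfrac12(y+y')\big).
$$
By symmetry, $E(y')$ obeys the same bound. Strict convexity forces $y=y'$. ∎

Up to an additive constant, $E(c)-\eta\cdot c$ is the energy obtained by replacing $c_*$ with $e^\eta c_*$. This replacement leaves $a_r$, $W$, $Q$, $R_\varepsilon$ and $R_{\rm eff}$ unchanged. It turns $\mathcal M$ into $e^\eta\mathcal M$ and $\mathcal M_+$ into $e^\eta\mathcal M_+$, so it preserves density. By Lemma 4 the tilted system satisfies (U), and (a) and (b) apply to it. This completes the proof of the theorem. ∎

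## 6. A network that satisfies (U) but not (PM)

This section is not needed for the proof. Take $d=4$, $c_*=\mathbf 1$, any slow reactions, and the fast reactions
$$
X_1+X_3\rightleftharpoons2X_2,\qquad X_2+X_4\rightleftharpoons2X_3,\qquad X_1+X_4\rightleftharpoons X_2+X_3 .
$$
The equations $c_1c_3=c_2^2$, $c_2c_4=c_3^2$ and $c_1c_4=c_2c_3$ imply $c_2^3=c_1^2c_4$ and $c_3^3=c_1c_4^2$. Hence
$$
\mathcal M=\{(s^3,s^2t,st^2,t^3):s,t\ge0\},
$$
and (U) holds by Lemma 4. The space $W$ is spanned by $w=(1,0,-1,-2)$ and $w'=(-2,-1,0,1)$, and $w+w'=-\mathbf 1$.

Suppose that (PM) holds. Apply it with $\tau=1$ and $q=Qy$, where $y=(n,0,0,0)\in\mathcal M$. It yields a point $y+h\in\mathcal M_+$ with $h\ge0$ and $Qh=\bar q$. Then $\mathbf 1\cdot\bar q=\mathbf 1\cdot h>0$, and $h$ is bounded independently of $n$.

The equations $(n+h_1)h_3=h_2^2$ and $(n+h_1)h_4=h_2h_3$ show that $h_3,h_4\to0$ as $n\to\infty$. Since $w\cdot\bar q=h_1-h_3-2h_4$, we obtain $w\cdot\bar q\ge0$. Reversing the order of the species gives $w'\cdot\bar q\ge0$. Adding the two inequalities gives $\mathbf 1\cdot\bar q\le0$, a contradiction.

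So this mass-conserving bimolecular network is covered by our theorem but not by the theorems of [MPS].
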